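\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Theorem}[section]
\newtheorem{prop}[ass]{Proposition}
\newtheorem{lemma}[ass]{Lemma}
\newtheorem{claim}[ass]{Claim}
\newtheorem{corollary}[ass]{Corollary}
\newtheorem{definition}[ass]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}

\begin{document}

\title{On oriented colorings and the maximum number of spanning copies of an orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(H)$ be the largest number of labeled copies of an $n$-vertex orientation $H$ that an $n$-vertex tournament can contain.
We estimate $T(H)$ for every $H$, with no assumption on its degrees or structure.
If $\ln q$ is the least entropy of an oriented coloring of $H$, then a blow-up gives $T(H) \ge n!/q^{n}$.
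Our main result is a converse: $T(H) \le n!/q^{(1/2-o(1))n}$ as $q \rightarrow \infty$.
Both exponents, $1$ and $1/2$, are best possible, even for regular orientations.
In particular, $T(H)$ is within an exponential factor of $n!$ if and only if $H$ has an oriented coloring of bounded entropy.
We also prove that $T(H) \le (55\alpha)^n$, where $\alpha$ is the independence number, by extending the Kahn--Kim bound on linear extensions to all orientations and all tournaments.
For $k$-regular orientations, Yuster conjectured that $T(H)=\Theta(n!/2^{kn})$. This fails for each $k \ge 2$, and we show that the best general upper bound is $n!/(3-o(1))^n$ as $k \rightarrow \infty$.
For the $k$'th power of a Hamilton cycle with $1 \ll k \ll n$ we obtain $T(H)=((1+o(1))n/2k)^n$.
\end{abstract}

\section{Introduction}

An {\em orientation} is a finite simple graph each of whose edges has been given a direction, and $(u,v)$ denotes an edge that goes from $u$ to $v$.
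Neighbors and independent sets always refer to the underlying undirected graph.
An orientation is {\em $k$-regular} if all in-degrees and out-degrees equal $k \ge 1$, and it is a {\em tournament} if any two vertices are neighbors.
A {\em homomorphism} from $H$ to $G$ is a map $V(H) \rightarrow V(G)$ that takes edges to edges and preserves their directions, and a {\em labeled copy} of $H$ in $G$ is an injective homomorphism.
If $H$ has $n$ vertices, we write $T(H)$ for the largest number of labeled copies of $H$ in a tournament with $n$ vertices.

The study of $T(H)$ began with the directed Hamilton path $P_n$ and the directed Hamilton cycle $C_n$.
Szele \cite{szele} averaged over all tournaments, which gives $T(H) \ge n!/2^{e(H)}$ for any $H$.
Alon \cite{alon} proved that for $P_n$ and $C_n$ this is the truth up to a polynomial factor, and Friedgut and Kahn \cite{FK} lowered the degree of the polynomial.
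Adler, Alon and Ross \cite{AAR} and Wormald \cite{wormald} gained constant factors in the lower bound.
These two cases have recently been settled: Divoux and Wang \cite{DW} show that in both of them $T(H)=(\cosh 1/\cos 1+o(1))n!/2^{e(H)}$.

Yuster \cite{yuster} took up the problem for general $H$. He proved that Szele's bound can be improved by a constant factor for a wide class of orientations of bounded degree, and by a factor of $e^k-o(1)$ for the $k$-regular ones.
He conjectured that $T(H)=\Theta(n!/2^{e(H)})$ throughout this class, and asked for a bound $T(H)=O(n^{c(k)}n!/2^{kn})$ in the $k$-regular case.

A simple example shows that neither holds when $k \ge 2$. Let $n \ge 3k$ be divisible by $3$, and let $H$ have vertex set $\mathbb{Z}_n$ and edges $(v,v+d)$ for $d=1,4,\ldots,3k-2$.
This orientation is connected and $k$-regular, and reduction modulo $3$ is a homomorphism to $C_3$.
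A tournament that contains the balanced blow-up of $C_3$ therefore shows that
\begin{equation}\label{e:three}
T(H) \ge ((n/3)!)^3 \ge n!/3^n\;.
\end{equation}
(A homomorphism to a small tournament is used in the same way in \cite{HMNTW}.)
So $T(H)$ is not governed by the number of edges, and one would like to know what does govern it.
We prove that, up to a factor of two in the exponent, blow-ups account for $T(H)$ whatever $H$ is.

An {\em oriented coloring} of $H$ is a partition of $V(H)$ into independent sets such that, between any two of them, all edges go in the same direction (see \cite{RS}). Define
$$
q(H)=\min \prod_i \left(\frac{n}{n_i}\right)^{n_i/n},
$$
where $n_1,n_2,\ldots$ are the class sizes and the minimum is over all oriented colorings.
Thus $\ln q(H)$ is the least entropy of the color of a random vertex, an oriented version of the chromatic entropy of Alon and Orlitsky \cite{AO}.
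The number $q(H)$ is at most the oriented chromatic number of $H$, and may be viewed as an effective number of colors. Here is our main theorem.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that every orientation $H$ with $n$ vertices and $q(H)=q$ satisfies
$$
\left(\frac{1}{q}\right)^n \;\le\; \frac{T(H)}{n!} \;\le\; \left(\frac{(2+\ln q)^C}{\sqrt{q}}\right)^n .
$$
\end{theorem}

The lower bound is the blow-up construction. The upper bound is an inverse theorem: from the mere existence of a tournament with many copies of $H$, it produces an economical coloring of $H$.
It has content once $q$ exceeds an absolute constant. The gap between the two exponents cannot be narrowed.

\begin{prop}\label{p:tight}
For every $k \ge 2$ there are arbitrarily large $k$-regular orientations with $q(H)=q>k$ and $T(H) \le n!(300/q)^n$.
There are also arbitrarily large $k$-regular orientations with $q(H)=q>k$ and $T(H) \ge n!/(7\sqrt{q})^n$.
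\end{prop}

\begin{corollary}\label{c:main}
A family of orientations satisfies $T(H) \ge n!/e^{O(n)}$ if and only if $q(H)$ is bounded on it.
For regular orientations, $\ln (n!/T(H))=\Theta(n\ln q(H))$, with constants that do not depend on the degree.
\end{corollary}

Our second theorem is an upper bound that ignores the directions of the edges. Let
$$
\alpha^*(H)=n\cdot\max \prod_{v \in V(H)} \Pr[v \in I]^{1/n},
$$
where the maximum is over all distributions of a random independent set $I$.
Then $\ln(n/\alpha^*(H))$ is K\"orner's graph entropy, and $1 \le \alpha^*(H) \le \alpha(H)$, where $\alpha(H)$ is the independence number.

\begin{theorem}\label{t:alpha}
Every orientation $H$ with $n$ vertices satisfies $T(H) \le (e^4\alpha^*(H))^n \le (55\alpha(H))^n$.
\end{theorem}

If $H$ is a strict partial order, its labeled copies in the transitive tournament are its linear extensions, and Kahn and Kim \cite{KK} proved that their number lies between $(\alpha^*(H)/e)^n$ and $\alpha^*(H)^n$.
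Theorem \ref{t:alpha} extends their upper bound, at the price of a constant per vertex, to patterns and hosts that need not be transitive or even acyclic.
It follows that the transitive tournament is optimal for every partial order, up to a factor of $e^{5n}$.

Finally we return to $k$-regular orientations, for which we find the base of the exponential asymptotically in two cases.
Let $C_n^k$ be the $k$'th power of $C_n$, with edges $(v,v+d)$ for $v \in \mathbb{Z}_n$ and $1 \le d \le k$.

\begin{theorem}\label{t:k-reg}
{\rm (i)} Every $k$-regular orientation $H$ with $n$ vertices has $T(H) \le n!/(3-o(1))^n$, where $o(1)$ tends to $0$ as $k \rightarrow \infty$, uniformly in $n$ and $H$.\\
{\rm (ii)} If $k \rightarrow \infty$ and $n/k \rightarrow \infty$, then $T(C_n^k)=\left((1+o(1))\frac{n}{2k}\right)^n$.
\end{theorem}
By (\ref{e:three}), the constant $3$ is best possible.

Let us sketch the proof of Theorem \ref{t:main}. The upper bounds in \cite{alon,FK,DW} go through permanents, which are not available for a general $H$.
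We start instead with a random copy of $H$ in an optimal tournament $G$. We draw random vertices of $G$ one at a time, and each is offered as a new position to many vertices of $H$ at once. Those that accept it will share a color.
This is a form of rejection sampling from a shared random sequence, as in \cite{HJMR,LG}.
The difficulty is that the copy may be so rigid that a vertex has almost no position that suits all of its neighbors.
We then let the vertex take two positions, one for the neighbors that have already moved and one for the others.
The main point is a rule for deciding when to do this. Under this rule, the entropy of the coloring is essentially at most the entropy deficit of the random copy plus the information that the moves reveal about it, and this information is in turn essentially at most the deficit.
This is the source of the factor two.

Section 2 collects the lemmas that we need, and Theorem \ref{t:main} is proved in Section 3.
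Section 4 contains the proofs of Theorem \ref{t:alpha}, Theorem \ref{t:k-reg} and Proposition \ref{p:tight}.
The last section derives Corollary \ref{c:main} and lists some open problems.

\section{Lemmata}

We write $\Ent$ for entropy and $D(\nu\|\mu)$ for relative entropy, both with natural logarithms.
In a tournament, $N^+[x]$ and $N^-[x]$ are the out-neighborhood and the in-neighborhood of $x$, each with $x$ itself included.

We often use the following form of Gibbs' inequality. If $Y$ is a discrete random variable and $w$ is a nonnegative function on a countable set containing its range, then
\begin{equation}\label{e:gibbs}
\Ent(Y) \le \E \ln \frac{1}{w(Y)}+\ln \sum_y w(y)\;.
\end{equation}
The weights $(y+2)^{-2}$ on the integers $y \ge 0$ have sum less than $1$, and so do the weights $w_0(y)=1/(y(2+\ln y)^2)$ on the integers $y \ge 1$.
Hence, for integer random variables $Y \ge 0$ and $N \ge 1$, concavity gives
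\begin{equation}\label{e:integers}
\Ent(Y) \le 2\ln(2+\E Y)~~,~~\Ent(N) \le \E\ln N+2\ln(2+\E\ln N)\;.
\end{equation}

\begin{lemma}\label{l:blow}
Let $H$ and $Q$ be orientations, where $H$ has $n$ vertices, and let $\mu$ be a probability distribution on $V(Q)$.
If a map whose values are drawn independently from $\mu$ is a homomorphism from $H$ to $Q$ with probability $t$, then $T(H) \ge t\cdot n!$.
\end{lemma}
\Proof
Give each of $n$ points a type in $V(Q)$, independently according to $\mu$. Orient a pair of points as in $Q$ if their types are neighbors, and arbitrarily otherwise.
Each of the $n!$ bijections from $V(H)$ to the points is a labeled copy with probability at least $t$.
\qed

\begin{definition}\label{d:level}(level)
Let $G$ be a tournament with $n$ vertices. The {\em level} of a nonempty set $A \subseteq V(G)$ is $\ell(A)=\lceil \ln(n/|A|) \rceil$. Thus $ne^{-\ell(A)} \le |A| < ne^{1-\ell(A)}$.
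\end{definition}

\begin{lemma}\label{l:rank}
Let $Z$ be a random variable that determines a set $A \subseteq V(G)$, and let $Y$ be a random vertex that always lies in $A$. If $r=\E\,\ell(A \cap N^-[Y])$, then
$$
\Ent(Y \mid Z) \le \ln n-r+2\ln(r+2)+2\;.
$$
\end{lemma}
\Proof
Fix $A$ and an integer $m$, and let $B$ be the set of $x \in A$ with $\ell(A \cap N^-[x])=m$.
If $B$ is nonempty, then some $x \in B$ has $|B \cap N^-[x]| \ge |B|/2$, and so $|B|<2ne^{1-m}$.
Hence, given $Z$ and the level of $A \cap N^-[Y]$, the entropy of $Y$ is at most $\ln n-r+2$.
By (\ref{e:integers}), the entropy of that level is at most $2\ln(r+2)$.
\qed

\vspace{10pt}
The last lemma, which is needed only in Section 4, rests on a weighted form of Landau's inequalities for scores \cite{landau}.

\begin{lemma}\label{l:landau}
Let $\mu$ be a probability distribution on the vertices of a tournament.\\
{\rm (i)} If $x$ is drawn from $\mu$, then $\E\ln\mu(N^-[x]) \ge -1$ and $\E\ln\mu(N^+[x]) \ge -1$.\\
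{\rm (ii)} Let $A$ be a set of vertices, and draw $x$ from a distribution $\nu$ whose support lies in $A$ and in the support of $\mu$. Then
$D(\nu\|\mu) \ge -1-\ln \E\,\mu(A \cap N^-[x])$.
\end{lemma}
\Proof
Let $y(x)=\mu(A \cap N^-[x])$, where in part (i) we take $A$ to be the set of all vertices.
Every $B \subseteq A$ satisfies $\sum_{x \in B}\mu(x)y(x) \ge \mu(B)^2/2$. Taking $B=\{x \in A : y(x)<s\}$ we get, for all $s \ge 0$,
\begin{equation}\label{e:landau}
\sum_{x \in A}\mu(x)(s-y(x))_+ \le s\mu(B)-\frac{\mu(B)^2}{2} \le \frac{s^2}{2}\;.
\end{equation}
For $0<y \le 1$ we have $-\ln y=(1-y)+\int_0^1 (s-y)_+s^{-2}ds$. With (\ref{e:landau}) this gives the first inequality of (i), and the second follows by reversing all edges.

For $\beta>0$ and $y \ge 0$ we have $e^{-\beta y}=\beta^2\int_0^\infty (s-y)_+e^{-\beta s}ds$, so (\ref{e:landau}) gives $\sum_{x \in A}\mu(x)e^{-\beta y(x)} \le 1/\beta$.
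Applying (\ref{e:gibbs}) with these weights yields $D(\nu\|\mu) \ge \ln\beta-\beta\,\E y(x)$. Now take $\beta=1/\E y(x)$.
\qed

\section{Proof of Theorem \ref{t:main}}

We prove the upper bound in the following form. All implicit constants in this section are absolute.

\begin{theorem}\label{t:special}
If $H$ has $n$ vertices and $T(H)=n^ne^{-Kn}$, then $\ln q(H) \le 2K+O(\ln(K+2))$.
\end{theorem}

\begin{lemma}\label{l:implies}
Theorem \ref{t:main} follows from Theorem \ref{t:special}.
\end{lemma}
\Proof
An optimal oriented coloring is a homomorphism to an orientation $Q$ whose vertices are the color classes.
In Lemma \ref{l:blow} give class $i$ probability $n_i/n$. This homomorphism alone has probability $q^{-n}$, which proves the lower bound.

For the upper bound, observe that $K \ge \frac12\ln q-O(\ln(2+\ln q))$. This is trivial if $K \ge \ln q$, and otherwise it follows from Theorem \ref{t:special}.
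It remains to use $n^n \le e^nn!$.
\qed

\vspace{10pt}
\noindent
{\bf Proof of Theorem \ref{t:special}.}
Let $V=V(H)$. Fix an $n$-vertex tournament $G$ with $T(H)$ labeled copies of $H$, and let $X=(X_v)_{v \in V}$ be a uniformly random one. Then $K \ge 0$ and
\begin{equation}\label{e:deficit}
\Ent(X)=n\ln n-Kn\;.
\end{equation}
If $u$ and $v$ are neighbors in $H$, we say that $x$ at $v$ {\em fits} $y$ at $u$ if the map $v \mapsto x$, $u \mapsto y$ takes the edge between $u$ and $v$ to an edge of $G$, with the correct direction.

Let $\rho=(K+1)/(K+2)$. We use three further sources of randomness, in which all choices are independent of each other and of $X$.
\begin{itemize}
\item
Each $v \in V$ receives a uniform $s_v \in (0,1]$. The {\em round} of $v$ is the integer $i_v \ge 0$ with $\rho^{i_v+1}<s_v \le \rho^{i_v}$.
\item
For each $i \ge 0$ and $j \ge 1$ there is a {\em trial} $(z_{ij},m_{ij})$. Here $z_{ij}$ is a uniform vertex of $G$, and $\Pr[m_{ij}=m]=\theta e^m$ for $m=0,\ldots,\lceil\ln n\rceil$, where $\theta$ is the normalizing constant.
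\item
There is an infinite {\em reserve} sequence of uniform vertices of $G$, indexed by $1,2,\ldots$\,.
\end{itemize}
Let ${\cal R}$ denote the numbers $s_v$ together with all the trials.

We now describe a process in which the vertices of $H$ {\em settle}. Initially none is settled. On settling, $v$ receives a {\em front} $y_v \in V(G)$.
At any moment, an unsettled vertex $v$ has the two sets
\begin{eqnarray*}
P_v & = & \{x : x \mbox{ at } v \mbox{ fits } y_u \mbox{ at } u \mbox{ for every settled neighbor } u \mbox{ of } v\}\;,\\
F_v & = & \{x : x \mbox{ at } v \mbox{ fits } X_u \mbox{ at } u \mbox{ for every unsettled neighbor } u \mbox{ of } v\}\;.
\end{eqnarray*}
Since $X$ is a copy of $H$, we have $X_v \in F_v$. The front of a vertex $u$ will always be taken from its current set $F_u$, and therefore also $X_v \in P_v$. So we may define
$$
a_v=\ell(P_v)~~,~~b_v=\ell(F_v \cap N^-[X_v])~~,~~c_v=\ell(P_v \cap F_v \cap N^-[X_v])\;.
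$$
Notice that $a_v \le c_v$ and $b_v \le c_v$. The {\em target} of $v$ is
$$
Q_v=\left\{
\begin{array}{ll}
P_v \cap F_v \cap N^-[X_v] & \mbox{if } c_v \le a_v+b_v \mbox{ (we then call $v$ {\em whole}),}\\
F_v \cap N^-[X_v] & \mbox{if } c_v>a_v+b_v \mbox{ (we then call $v$ {\em split}).}
\end{array}
\right.
$$
The nonempty rounds are performed in decreasing order of $i$. In round $i$ we go through the trials $(z_{ij},m_{ij})$ for $j=1,2,\ldots$ until all vertices of this round have settled.
At trial $j$, all unsettled vertices $v$ of round $i$ that satisfy
$$
z_{ij} \in Q_v \mbox{~~and~~} m_{ij}=\ell(Q_v)
$$
settle simultaneously, and for each of them we put $y_v=z_{ij}$ and $\tau_v=j$. The sets, levels and status (whole or split) of the remaining vertices are then recomputed.
For a settled vertex, all of these keep the values they had just before the trial at which it settled.

Given $X$ and the history, an unsettled vertex $v$ of the current round settles at the next trial with probability $\theta e^{\ell(Q_v)}|Q_v|/n \ge \theta$. So the process ends almost surely, and
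\begin{equation}\label{e:wait}
\E\tau_v \le 1/\theta\;.
\end{equation}
When it has ended we give each $v$ a {\em rear} $x_v \in P_v$. If $v$ is whole, let $x_v=y_v$ and $\sigma_v=0$.
If $v$ is split, let $x_v$ be the first term of the reserve that lies in $P_v$, and let $\sigma_v$ be its index. The {\em color} of $v$ is
$$
\varphi(v)=(i_v,\tau_v,\sigma_v)\;.
$$

\begin{claim}\label{cl:coloring}
The map $\varphi$ is an oriented coloring of $H$. Moreover, two neighbors never settle at the same trial.
\end{claim}
\Proof
Let $(u,v)$ be an edge whose ends are both unsettled. Then $Q_u \subseteq N^-[X_u]$, while $Q_v \subseteq F_v$ consists of out-neighbors of $X_u$.
So the targets are disjoint, which proves the second assertion. (In a transitive tournament, this disjointness is the observation behind Stanley's transfer map \cite{stanley}.)

Now fix the trials and the reserve. The color of a vertex determines the trial at which it settled, its front and its rear.
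Let $u$ and $v$ be neighbors. Their colors are distinct and tell us which one settled first, say $u$.
As $x_v \in P_v$, the direction of the edge between $u$ and $v$ is that of the edge of $G$ between $y_u$ and $x_v$. Hence it depends only on the two colors.
\qed

\vspace{10pt}
Put $b=\frac1n\sum_v\E b_v$ and $c=\frac1n\sum_v\E c_v$. We bound $\ln q(H)$ in terms of $c$, then $c$ in terms of $b$, and finally $b$ itself.
Logarithmic error terms are always averaged over $v$ by concavity.

\begin{claim}\label{cl:cost}
$\ln q(H) \le c+O(\ln(c+2))+\ln(K+2)$.
\end{claim}
\Proof
Give the triple $(i,j,\sigma)$ the random weight
$$
w(i,j,\sigma)=(1-\rho)\rho^i\cdot\frac{e^{-m_{ij}}}{(m_{ij}+2)^2}\cdot\frac{1}{(1+\theta j)^2}\cdot w_0(\sigma+1)\;.
$$
The second factor has expectation at most $\theta$, and $\sum_{j \ge 1}\theta(1+\theta j)^{-2} \le 1$. So the total weight $W$ has $\E W \le 1$, and hence $\E\ln W \le 0$.
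For each outcome, apply (\ref{e:gibbs}) to the color of a uniformly random vertex. By Claim \ref{cl:coloring}, taking expectations gives
$$
\ln q(H) \le \frac1n\sum_v\E\ln\frac{1}{w(\varphi(v))}\;.
$$
Consider the four factors for a given $v$. As $\E i_v=K+1$, the first contributes at most $\ln(K+2)+1$. By (\ref{e:wait}), the third contributes at most $2\ln 2$.
If $v$ is whole, the other two contribute $c_v+O(\ln(c_v+2))$.
If $v$ is split, then given $X$ and ${\cal R}$ the index $\sigma_v$ is geometric with mean $n/|P_v| \le e^{a_v}$.
In conditional expectation the other two factors then contribute at most $b_v+a_v+O(\ln(c_v+2))$, and $a_v+b_v<c_v$ since $v$ is split.
\qed

\vspace{10pt}
The next claim says that the settling times $\tau=(\tau_v)_{v \in V}$ reveal only a limited amount of information. It uses the other half of the rule that defines $Q_v$.

\begin{claim}\label{cl:leak}
$\frac1n\Ent(\tau \mid {\cal R}) \le b+O(\ln(c+2))$.
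\end{claim}
\Proof
Let $v$ belong to round $i$, and let $m,a \ge 0$ be integers. Say that trial $j \le \tau_v$ of this round is {\em $(m,a)$-relevant} for $v$ if $m_{ij}=m$ and, in case $a \ge 1$, the set $P_v$ just before this trial has level $a$ and contains $z_{ij}$.
Let $N_v(m,a)$ be the number of such trials. Given $X$ and the history, a trial at which $v$ is still unsettled is $(m,a)$-relevant with probability at most $\theta e^me^{1-a}$.
By (\ref{e:wait}) we get $\E N_v(m,a) \le e^{m-a+1}$, and so
\begin{equation}\label{e:relevant}
\E\sum_{m,a \ge 0}\frac{N_v(m,a)\,e^{a-m}}{(m+2)^2(a+2)^2} \le e\;.
\end{equation}
Define the {\em type} of $v$ to be $(c_v,a_v)$ if $v$ settled whole, and $(b_v,0)$ if it settled split.
In both cases the type $(m,a)$ satisfies $m,a \le c_v$ and $m-a \le b_v$, and the trial at which $v$ settled is $(m,a)$-relevant.
Let $N_v \ge 1$ be the value of $N_v(m,a)$ at the type of $v$. Keeping only this term in (\ref{e:relevant}) and using Jensen's inequality, we obtain
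$$
\E\ln N_v \le \E b_v+4\ln(\E c_v+2)+1\;.
$$
By (\ref{e:integers}), the type of $v$ and the number $N_v$ have joint entropy at most $\E b_v+O(\ln(\E c_v+2))$.

It remains to see that ${\cal R}$, the types and the numbers $N_v$ determine $\tau$. Indeed, they allow us to replay the process without knowing $X$.
Suppose we know which vertices settled at each of the earlier trials. Then we know their fronts, and hence all the current sets $P_v$.
So for each unsettled $v$ of the current round we can tell whether the next trial is relevant for its type, and $v$ settles precisely at the $N_v$'th such trial.
\qed

\begin{claim}\label{cl:c}
$c \le K+b+O(\ln(c+2))$.
\end{claim}
\Proof
Given $({\cal R},\tau)$, list the vertices from the last to settle to the first, breaking ties by a fixed rule.
Let $Z_v$ consist of ${\cal R}$, $\tau$ and the values $X_u$ for all $u$ listed before $v$.
The pair $({\cal R},\tau)$ determines all fronts, and hence the final set $P_v$.
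The neighbors that define the final set $F_v$ settle strictly after $v$, by Claim \ref{cl:coloring}. So $Z_v$ determines $P_v \cap F_v$, a set that contains $X_v$.
By the chain rule and Lemma \ref{l:rank},
$$
\frac1n\Ent(X \mid {\cal R},\tau)=\frac1n\sum_v\Ent(X_v \mid Z_v) \le \ln n-c+2\ln(c+2)+2\;.
$$
As $X$ is independent of ${\cal R}$, we have $\Ent(X) \le \Ent(\tau \mid {\cal R})+\Ent(X \mid {\cal R},\tau)$. The claim follows from (\ref{e:deficit}) and Claim \ref{cl:leak}.
\qed

\vspace{10pt}
The order in which the vertices settle depends on $X$, so the chain rule cannot be used directly to bound $b$. This is the reason for having rounds.

\begin{claim}\label{cl:b}
$b \le K+O(\ln(K+2))$.
\end{claim}
\Proof
For $0 \le t \le 1$ let $U_v(t)=\{u \neq v : s_u>t\}$, and let
$$
J_v(t)=\ln n-\Ent\left(X_v \mid (s_u)_{u \neq v},\,(X_u)_{u \in U_v(t)}\right) \ge 0\;.
$$
Exposing $X$ in decreasing order of $s_v$, the chain rule and (\ref{e:deficit}) give $\sum_v\int_0^1J_v(t)dt=Kn$. Therefore
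$$
\frac1n\sum_v\int_0^1J_v(\rho t)dt \le \frac{K}{\rho} \le K+1\;.
$$
Let $F'_v$ be the set of all $x$ such that $x$ at $v$ fits $X_u$ at $u$ for every neighbor $u \in U_v(\rho s_v)$.
If $s_u \le \rho s_v$ then $i_u>i_v$, so $u$ settles before the round of $v$ begins. Hence the final set $F_v$ contains $F'_v$, and
$$
b \le b' := \frac1n\sum_v\E\,\ell(F'_v \cap N^-[X_v])\;.
$$
Apply Lemma \ref{l:rank} with $Y=X_v$ and $A=F'_v$, where $Z$ consists of all the numbers $s_u$ and the values $X_u$ for $u \in U_v(\rho s_v)$.
Here $\Ent(X_v \mid Z)=\ln n-\int_0^1J_v(\rho t)dt$. Averaging over $v$ gives $b' \le K+3+2\ln(b'+2)$.
This implies first that $b'=O(K+1)$, and then that $b' \le K+O(\ln(K+2))$.
\qed

\vspace{10pt}
Claims \ref{cl:c} and \ref{cl:b} show that $c=O(K+1)$, and then that $c \le 2K+O(\ln(K+2))$.
Together with Claim \ref{cl:cost} this proves Theorem \ref{t:special}, and so also Theorem \ref{t:main}. \qed

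\section{Independent sets and regular orientations}

Let $V$, $G$ and $X$ be as in Section 3. We use the principle that revealing a few random coordinates makes most pairs of the others nearly independent \cite{montanari,RT}.
For $0 \le j<n$ let $S$ be a uniformly random $j$-subset of $V$, independent of $X$. For $v \notin S$ let $\nu_v$ be the distribution of $X_v$ given $S$ and $X_S=(X_u)_{u \in S}$.
Put $h_j=\E\,\Ent(\nu_v)$, where $v$ is uniform outside $S$. By the chain rule,
\begin{equation}\label{e:sum}
h_0+\cdots+h_{n-1}=\ln T(H)\;.
\end{equation}
For $j \le n-2$, the difference $h_j-h_{j+1} \ge 0$ is the mutual information of $X_u$ and $X_v$ given $(S,X_S)$, averaged over distinct $u,v \notin S$.

For an edge $(u,v)$ that avoids $S$, let $\eta_{uv}$ be the probability that independent samples $x$ from $\nu_u$ and $y$ from $\nu_v$ fail to form an edge $(x,y)$ of $G$.
The true pair $(X_u,X_v)$ is always an edge, so its mutual information, conditioned on the value of $(S,X_S)$, is at least $-\ln(1-\eta_{uv}) \ge \eta_{uv}$.
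Let $D_v$ be the sum of the numbers $\eta$ over all edges at $v$ that avoid $S$. For $j \le n-2$ and $v$ uniform outside $S$, it follows that
\begin{equation}\label{e:pin}
\E D_v \le (n-j)(h_j-h_{j+1})\;.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{t:alpha}.}
Write $\alpha^*=\alpha^*(H)$ and let $j \le n-2$. Given $(S,X_S)$, we construct a random independent set $I$.
Choose a uniform $x \in V(G)$ and give the vertices $v \notin S$ independent exponential clocks with rates $\nu_v(x)$. A clock with rate $0$ never rings.
Put $v$ in $I$ if its clock rings before those of all its neighbors.

Fix $v \notin S$, write $\nu=\nu_v$, and let $f=\sum\nu_u$, summed over the neighbors $u \notin S$ of $v$.
Let $g(x)=\nu(N^+[x])\nu(N^-[x])$. For an edge $(v,u)$ we have $\eta_{vu}=\sum_x\nu_u(x)\nu(N^+[x])$, and for an edge $(u,v)$ we have $\eta_{uv}=\sum_x\nu_u(x)\nu(N^-[x])$. Hence
$$
\sum_x(\nu(x)+f(x))g(x) \le 1+D_v\;.
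$$
The conditional probability $\pi_v$ that $v \in I$ satisfies $n\pi_v=\E_\nu[1/(\nu+f)]$, where $\E_\nu$ denotes expectation over $x$ drawn from $\nu$.
By Jensen's inequality, used twice, and Lemma \ref{l:landau}(i),
$$
\ln(n\pi_v) \ge -\E_\nu\ln(\nu+f)=\Ent(\nu)+\E_\nu\ln g-\E_\nu\ln\frac{(\nu+f)g}{\nu} \ge \Ent(\nu)-2-\ln(1+D_v)\;.
$$
Now remove the conditioning. We have $\Pr[v \in I]=\frac{n-j}{n}\E[\pi_v \mid v \notin S]$. So the definition of $\alpha^*$, Jensen's inequality and (\ref{e:pin}) give
$$
\ln\alpha^* \ge \ln\frac{n-j}{n}+h_j-2-\ln\left(1+(n-j)(h_j-h_{j+1})\right)\;.
$$
In terms of $r_j=e^2\alpha^*e^{-h_j}$, this says that
$$
1 \le \frac{nr_j}{n-j}+nr_j\ln\frac{r_{j+1}}{r_j} \le \frac{nr_j}{n-j}+n(r_{j+1}-r_j)\;.
$$
Thus $r_{j+1} \ge \frac1n+\frac{n-j-1}{n-j}r_j$. Since $r_0 \ge 1/n$, induction gives $r_j \ge (j+1)(n-j)/n^2$ for all $j<n$.
Therefore $\prod_jr_j \ge (n!/n^n)^2 \ge e^{-2n}$, and by (\ref{e:sum}) we get $T(H)=(e^2\alpha^*)^n/\prod_jr_j \le (e^4\alpha^*)^n$.
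\qed

\vspace{10pt}
\noindent
{\bf Proof of Theorem \ref{t:k-reg}(i).}
Here $k \rightarrow \infty$, and so also $n \rightarrow \infty$. We may assume that $T(H) \ge n!/3^n$.
The numbers $\ln n-h_j$ are nonnegative and nondecreasing, and their sum is at most $n\ln(3e)$. Hence $\ln n-h_j \le 5$ for $j \le n/2$.
So we can fix $j<\lceil n/\sqrt{k}\rceil$ with $h_j-h_{j+1} \le 5\sqrt{k}/n$.
By (\ref{e:pin}), the sum of the numbers $\eta$ over the edges that avoid $S$ has expectation $O(n\sqrt{k})=o(e(H))$.

Choose a directed path $u,v,w$ in $H$ uniformly at random. As $H$ is regular, each of its vertices and each of its two edges is uniformly distributed.
So with probability $1-o(1)$ the path avoids $S$ and has $\eta_{uv}+\eta_{vw}=o(1)$. Let $\omega(u,v)=\sum_x\min\{\nu_u(x),\nu_v(x)\}$. Since $G$ never contains both $(x,y)$ and $(y,x)$,
$$
\omega(u,v)^2 \le 2\eta_{uv}~~,~~\omega(v,w)^2 \le 2\eta_{vw}~~,~~\omega(u,w) \le \eta_{uv}+\eta_{vw}\;.
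$$
Thus a sample from the equal mixture of $\nu_u,\nu_v,\nu_w$ identifies its source with probability $1-o(1)$.
By Fano's inequality, the entropy of the mixture, which is at most $\ln n$, exceeds the average of the three entropies by $\ln 3-o(1)$.
Since $\ln n-\Ent(\nu_v)$ is never negative, taking expectations gives
\begin{equation}\label{e:third}
h_j \le \ln n-\ln 3+o(1)\;.
\end{equation}

We gain a further factor of $e$ per vertex from injectivity, by the method of Radhakrishnan \cite{radha}.
Let $p_v=\nu_v(X_v)$. For $v$ uniform outside $S$ we have $\E\ln(np_v)=\ln n-h_j \le 5$, and the negative part of $\ln(np_v)$ has expectation at most $\E[1/(np_v)] \le 1$.
By Markov's inequality, $p_v \le n^{-1/2}$ with probability $1-o(1)$.

Give the vertices outside $S$ independent uniform times $t_v \in [0,1]$, and expose their images in decreasing order of time.
Let $B_v$ be the set of vertices of $G$ that are unused when $X_v$ is about to be exposed.
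Given $S$, $X$ and $t_v$, the expectation of $\nu_v(B_v)$ is at most $p_v+t_v$.
Use the chain rule, and apply (\ref{e:gibbs}) to each $X_v$ with the weights $\nu_v$ restricted to $B_v$. This gives
$$
\ln T(H) \le j\ln n+(n-j)\left(h_j+\E\int_0^1\ln(p_v+t)dt\right)\;.
$$
The integral is at most $\ln 2$ and tends to $-1$ as $p_v \rightarrow 0$. As $j=o(n)$, it follows from (\ref{e:third}) that $\ln T(H) \le n(\ln n-1-\ln 3+o(1))$.
\qed

\vspace{10pt}
\noindent
{\bf Proof of Theorem \ref{t:k-reg}(ii).}
Let $P_L^k$ have vertices $1,\ldots,L$ and edges $(i,i')$ for $0<i'-i \le k$. We first show that a tournament with $N$ vertices has at most
\begin{equation}\label{e:path}
\left(eN\left(\frac{1}{2k}+\frac{1}{L}\right)\right)^L
\end{equation}
labeled copies of $P_L^k$. If there is a copy, let $Y=(Y_1,\ldots,Y_L)$ be a uniformly random one, and let $\mu$ be the average of the distributions of the $Y_i$.
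Let $A_i$ be the set of common out-neighbors of the $Y_{i'}$ with $\max\{1,i-k\} \le i'<i$, and let $I_i=A_i \cap N^-[Y_i]$.

For a fixed vertex $z$, two indices $i$ with $z \in I_i$ differ by more than $k$. Each of them, except perhaps the first, is immediately preceded by $k$ indices $i'$ for which $(Y_{i'},z)$ is an edge.
Draw $z$ from $\mu$, independently of $Y$. The expected number of indices $i'$ for which $(Y_{i'},z)$ is an edge is at most $L/2$. Hence $\sum_i\E\mu(I_i) \le 1+L/(2k)$.
Let $\mu_i$ be the distribution of $Y_i$ given $Y_1,\ldots,Y_{i-1}$. By Lemma \ref{l:landau}(ii) and Jensen's inequality,
$$
\Ent(Y)=L\,\Ent(\mu)-\sum_i\E D(\mu_i\|\mu) \le L\ln N+L+L\ln\left(\frac1L\sum_i\E\mu(I_i)\right)\;,
$$
which proves (\ref{e:path}).

Now cut $\mathbb{Z}_n$ into $r=\lfloor\sqrt{n/k}\rfloor$ intervals whose lengths $L_1,\ldots,L_r$ differ by at most $1$, and embed them one after another.
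Interval $i$ spans a copy of $P_{L_i}^k$, and is embedded in a tournament with $N_i=L_i+\cdots+L_r$ unused vertices.
As $r \rightarrow \infty$, comparison with $\int_0^1\ln t\,dt$ gives $\prod_iN_i^{L_i}=((1+o(1))n/e)^n$. As $L_i/k \rightarrow \infty$, the upper bound follows from (\ref{e:path}).

For the lower bound let $m=\lfloor\sqrt{k}\rfloor$, $d=\lceil k/m\rceil$ and $p=\lfloor n/((2m+1)d)\rfloor=(1+o(1))n/(2k)$.
Cut $\mathbb{Z}_n$ into $(2m+1)p$ consecutive intervals, each of length at least $d$. An edge of $C_n^k$ either goes forward inside an interval, or goes to one of the next $m$ intervals.
For $i \in \mathbb{Z}_{2m+1}$ let $V_i$ be the union of the $p$ intervals whose index is $i$ modulo $2m+1$.
Form a tournament that is transitive on each $V_i$ and has all edges from $V_i$ to $V_{i+1},\ldots,V_{i+m}$.
We get a labeled copy of $C_n^k$ by distributing the vertices of each $V_i$ among its $p$ intervals in any way that respects their lengths, and placing them in transitive order within each interval.
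Multinomial coefficients increase with their parts, and $d! \le e\sqrt{d}(d/e)^d$, so
$$
T(C_n^k) \ge \left(\frac{(pd)!}{(d!)^p}\right)^{2m+1} \ge \left(p\,(e\sqrt{d})^{-1/d}\right)^{(2m+1)pd}\;.
$$
The exponent lies between $np/(p+1)$ and $n$, and $p,d \rightarrow \infty$. So the right hand side is $((1+o(1))p)^n$.
\qed

\vspace{10pt}
\noindent
{\bf Proof of Proposition \ref{p:tight}.}
For the first assertion take $C_n^k$ with $n$ divisible by $2k+1$. Reduction modulo $2k+1$ is an oriented coloring and $\alpha(C_n^k) \le n/(k+1)$, so $k+1 \le q \le 2k+1$.
By Theorem \ref{t:alpha}, $T(C_n^k) \le (55n/(k+1))^n \le n!(300/q)^n$.

For the second let $m=k+1$, and take disjoint sets $V_i$ of size $m$ for $i \in \mathbb{Z}_4$. Direct all edges from $V_i$ to $V_{i+1}$.
Then reverse a perfect matching between $V_0$ and $V_1$ and a perfect matching between $V_2$ and $V_3$, and call the result $Q$.
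The edges of each reversed matching can be permuted freely, so $Q$ has at least $(m!)^2$ automorphisms.
Delete two disjoint perfect matchings between $V_1$ and $V_2$, and two between $V_3$ and $V_0$. This leaves a $k$-regular orientation, and we let $H$ be a disjoint union of any number of copies of it.

In each copy, any two vertices of the same $V_i$ are the ends of a directed path of length $2$ that uses a reversed edge, so they have different colors in an oriented coloring.
Thus a color class has at most $n/m$ vertices, and $q \ge m$. Lemma \ref{l:blow}, with the uniform distribution on $V(Q)$, gives
$$
\frac{T(H)}{n!} \ge \left(\frac{(m!)^2}{(4m)^{4m}}\right)^{n/(4m)} \ge \left(\frac{1}{4\sqrt{em}}\right)^n \ge \left(\frac{1}{7\sqrt{q}}\right)^n\;.
$$
\qed

\section{Concluding remarks}

{\bf Proof of Corollary \ref{c:main}.}
The first assertion is immediate from Theorem \ref{t:main}. The theorem also gives $\ln(n!/T(H)) \le n\ln q$ always, and $\ln(n!/T(H)) \ge \frac14n\ln q$ when $q$ exceeds an absolute constant.
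For smaller $q$, note that a regular orientation has a spanning subgraph made of disjoint directed cycles, and hence a matching with $t \ge n/3$ edges.
In any tournament, exactly $n!/2^t$ bijections respect the directions of this matching. So $\ln(n!/T(H)) \ge \frac13n\ln 2$.
\qed

\vspace{10pt}
By Lemma \ref{l:blow}, our upper bounds on $T(H)/n!$ also bound the homomorphism density of $H$ in tournaments of every order.
For example, if a random map from $H$ to some tournament is a homomorphism with probability $e^{-Kn}$, then $H$ has an oriented coloring with entropy at most $2K+O(\ln(K+2))$.

We do not know whether the factor $(2+\ln q)^C$ in Theorem \ref{t:main} can be replaced by a constant.
It would also be interesting to describe the orientations that lie near either end of the range that it allows.

Theorem \ref{t:k-reg} is asymptotic in $k$, and it leaves open the exact growth rate of $T(C_n^k)/n!$ for each fixed $k \ge 2$.
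The natural candidate for an extremal tournament is $C_n^{(n-1)/2}$ (for odd $n$), which is asymptotically optimal when $k=1$ by \cite{DW}.

\end{document}
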